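\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf On the Threshold Theorem for a Vector-host\\[4pt]
Epidemic Model with Spatial Structure}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this paper, we give a short proof of the threshold theorem of Magal, Webb and Wu for a
reaction-diffusion vector-host model: the disease free equilibrium is globally asymptotically
stable when $R_0\le 1$, and a unique endemic equilibrium is globally asymptotically stable when
$R_0>1$. We compare solutions with one explicit family of functions, built from a scalar logistic
equation. This comparison yields stability, attractivity and uniqueness together, and the critical
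case needs no separate argument. It also shows that the convergence is exponential when $R_0>1$
and of exact order $1/t$ when $R_0=1$.
\end{abstract}

\section{Introduction}

Reaction-diffusion systems are widely used to describe epidemics in heterogeneous habitats
(e.g.\ \cite{ABLN,LouZhao,WangZhao}). Fitzgibbon, Morgan and Webb \cite{FMW} introduce such a
system for the Zika outbreak in Rio de Janeiro; Magal, Webb and Wu determine its global dynamics
in \cite{MWW} and analyze its basic reproduction number in \cite{MWW2}; Li and Zhao \cite{LiZhao}
treat a seasonal version. Wang \cite{Wang} gives a shorter proof of the convergence results of
\cite{MWW}, and Wang and Zhang \cite{WangZhang} extend it to the seasonal model. Our aim is a
more direct proof of the whole threshold theorem of \cite{MWW}.

Let $\Omega\subset\mathbb R^n$ be a bounded smooth domain with outer normal $\nu$, and write
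$L_j=\nabla\cdot\delta_j(x)\nabla$. The densities $H_i$, $V_u$ and $V_i$ of infected hosts,
uninfected vectors and infected vectors satisfy, for $x\in\Omega$ and $t>0$,
\begin{equation}\label{main}
\left\{
\begin{aligned}
\partial_tH_i-L_1H_i&=-\lambda H_i+\sigma_1H_uV_i,\\
\partial_tV_u-L_2V_u&=-\sigma_2V_uH_i+\beta(V_u+V_i)-\mu(V_u+V_i)V_u,\\
\partial_tV_i-L_2V_i&=\sigma_2V_uH_i-\mu(V_u+V_i)V_i,
\end{aligned}
\right.
\end{equation}
together with
\begin{equation}\label{data}
\begin{gathered}
\partial_\nu H_i=\partial_\nu V_u=\partial_\nu V_i=0\quad\text{on }\partial\Omega,\\
(H_i,V_u,V_i)(\cdot,0)=(H_{i0},V_{u0},V_{i0})\in C(\bar\Omega;\mathbb R^3_+).
\end{gathered}
\end{equation}
The coefficients $\delta_1,\delta_2\in C^{1+\alpha}(\bar\Omega)$ and
$\lambda,\beta,\mu,\sigma_1,\sigma_2\in C(\bar\Omega)$ are strictly positive. The density
$H_u\in C(\bar\Omega)$ of susceptible hosts is nonnegative and not identically zero. These
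hypotheses cover those of both \cite{MWW} and \cite{Wang}.

In section 2, we construct the disease free equilibrium $E_1=(0,\hat V,0)$, recall the definition
of $R_0$, and find a positive equilibrium $E_2$ when $R_0>1$. The main result,
Theorem \ref{theorem_main} in section 3, says that $E_1$ is globally asymptotically stable if
$R_0\le1$, and that $E_2$ is the only endemic equilibrium and is globally asymptotically stable
if $R_0>1$.

Like the earlier proofs, ours starts from the fact that $V=V_u+V_i$ solves a logistic equation
and tends to $\hat V$. In \cite{MWW}, $V$ is replaced by $\hat V$, and the resulting limit system
is studied as a monotone semiflow. For $R_0>1$, the return to \eqref{main} uses uniform
persistence and asymptotically autonomous semiflows; the cases $R_0<1$ and $R_0=1$ have their own
proofs. The simplest earlier proof that we know is that of \cite{Wang}, where $V$ is replaced by
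$\hat V\pm\epsilon$. It perturbs the principal eigenvalue, proves existence, nonexistence and
uniqueness results for the steady states of the auxiliary systems, obtains convergence to them by
monotonicity and parabolic compactness, and lets $\epsilon\to0$. That note establishes
convergence and does not address Lyapunov stability.

Our idea is to keep $V$ in the equations and write down bounds for $(H_i,V_i)$ which already have
the right limit. This limit has the form $s(\varphi,\psi)$. If $R_0>1$, then $s=1$ and
$\varphi,\psi$ are the infected components of $E_2$; if $R_0\le 1$, then $s=0$ and
$(\varphi,\psi)$ is a positive eigenfunction. The bounds are
\begin{equation}\label{idea}
\bigl(\gamma\varphi+\eta g,\ \gamma\psi\bigr),\qquad\text{where}\quad
g=\gamma(\gamma-s),\quad \gamma'(t)=-\eta^2g,
\end{equation}
and $\eta>0$ is small. A constant multiple $\gamma(\varphi,\psi)$ solves the host equation
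exactly, while the quadratic term gives it a margin $g\sigma_2\varphi\psi$ in the vector
equation. Adding $\eta g$ spends a little of this margin to create one in the host equation.
There is then room to let $\gamma$ move slowly to $s$, and to absorb $V-\hat V$, which decays
faster than $\gamma-s$. The verification is one computation (Lemma \ref{lemma_key}). No auxiliary
parabolic system, perturbed eigenvalue, compactness of orbits or separate uniqueness proof is
needed.

Several ingredients are borrowed. The reduction to $V$, and the use of its exponential
convergence to prove stability at $R_0=1$, come from \cite{MWW}. Comparison with multiples of a
positive solution goes back to Krasnosel'skii \cite{Kras} and is used in \cite{MWW,Wang}.
Time-dependent upper and lower solutions and contracting rectangles are classical
\cite{Pao,Smith}. The existence argument in Lemma \ref{lemma_EE} is essentially that of
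\cite{Wang}, and the identity behind Lemma \ref{lemma_comp} appears there in elliptic form. What
we add is the family \eqref{idea} and its direct use for \eqref{main}.

In section 4, we obtain rates of convergence from the same computation. Section 5 contains some
remarks.

\section{Disease free and endemic equilibria}

This section fixes the tools and constructs the equilibria. Let $X=C(\bar\Omega)$, with the
supremum norm $\|\cdot\|$. We write $u\ne0$ if $u$ is not identically zero and $u\gg0$ if
$\min_{\bar\Omega}u>0$. Inequalities between vectors are componentwise. With the domain
\[
D_j=\Bigl\{u\in\bigcap_{1<r<\infty}W^{2,r}(\Omega):\ L_ju\in X,\ \
\partial_\nu u=0\text{ on }\partial\Omega\Bigr\},
\]
$L_j$ generates an analytic semigroup on $X$ \cite{Lunardi}. Steady states have their components
in these domains. Time-dependent functions are continuous in $X$ for $t\ge t_0$, and are $C^1$ in
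$X$ and continuous in $D_j$ for $t>t_0$. Thus the boundary condition is always included.

We use four textbook facts (see \cite{Amann}, \cite{Pao} and \cite[Chapter 7]{Smith}). In them,
each $A_k$ is $L_1$ or $L_2$.
\begin{enumerate}
\item[(F1)] \emph{Elliptic maximum principle.} If $c\in X$ and $c\gg0$, then $(c-L_j)^{-1}$ is
compact on $X$ and strongly positive, i.e.\ $(c-L_j)^{-1}f\gg0$ whenever $f\ge0$ and $f\ne0$.

\item[(F2)] \emph{Parabolic maximum principle.} Let
$\partial_tu_k-A_ku_k=\sum_lc_{kl}u_l+f_k$ for $t>t_0$, where $c_{kl}$ and $f_k$ are continuous
for $x\in\bar\Omega$, $t\ge t_0$. If $c_{kl}\ge0$ for $k\ne l$, $f\ge0$ and $u(\cdot,t_0)\ge0$,
then $u\ge0$. For a single equation, if in addition $u(\cdot,t_0)\ne0$, or $f(\cdot,t)\ne0$ for
all $t>t_0$, then $u(\cdot,t)\gg0$ for $t>t_0$.

\item[(F3)] \emph{Krein--Rutman theorem.} The spectral radius of a compact, strongly positive
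linear operator on $X$ is a positive eigenvalue with an eigenfunction $f\gg0$.

\item[(F4)] \emph{Monotone iteration.} Let $F_k(x,u)$ be polynomials in $u$ with coefficients in
$X$. Let $\underline u\le\overline u$ satisfy $-A_k\underline u_k\le F_k(x,\underline u)$ and
$-A_k\overline u_k\ge F_k(x,\overline u)$. If $\partial F_k/\partial u_l\ge0$ for $k\ne l$ and
$\underline u(x)\le u\le\overline u(x)$, then the system $-A_ku_k=F_k(x,u)$ has a solution
between $\underline u$ and $\overline u$.
\end{enumerate}

The reaction terms of \eqref{main} are locally Lipschitz and quasi-positive, so
\eqref{main}--\eqref{data} has a unique maximal solution, which is nonnegative (see
\cite{FMW} or \cite[Chapter 7]{Smith}). The sum $V=V_u+V_i$ satisfies
\begin{equation}\label{v}
\partial_tV-L_2V=\beta V-\mu V^2,\qquad V(\cdot,0)=V_0:=V_{u0}+V_{i0}.
\end{equation}

\begin{lemma}\label{lemma_pos}
Every solution is global and bounded. If $V_0\ne0$, then $V\gg0$ for $t>0$. If also
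$H_{i0}+V_{i0}\ne0$, then $H_i,V_i\gg0$ for $t>0$.
\end{lemma}

\begin{proof}
Comparison with constants gives $V\le M:=\max\{\|V_0\|,\|\beta/\mu\|\}$ and then
$H_i\le\max\{\|H_{i0}\|,M\|\sigma_1H_u/\lambda\|\}$. For positivity, apply (F2) to \eqref{v} and
to each of
\[
(\partial_t-L_1+\lambda)H_i=\sigma_1H_uV_i,\qquad
(\partial_t-L_2+\mu V+\sigma_2H_i)V_i=\sigma_2VH_i .
\]
One of $H_i,V_i$ has nonzero initial value, so it is strictly positive for $t>0$. The equation of
the other then has a nonzero right side for every $t>0$.
\end{proof}

The convergence of $V$ is classical \cite{CC}. We prove it in the quantitative form that we need.

\begin{lemma}\label{lemma_V}
Equation \eqref{v} has a steady state $\hat V\gg0$. Let $b=\min_{\bar\Omega}\mu\hat V$. If
$V_0\ne0$, then
\[
m(V_0):=\sup_{t\ge0}e^{bt}\|V(\cdot,t)-\hat V\|<\infty .
\]
Moreover, $m(V_0)\to0$ as $V_0\to\hat V$ in $X$.
\end{lemma}

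\begin{proof}
Existence follows from (F4) with the constants $\min(\beta/\mu)$ and $\max(\beta/\mu)$. Let
$\theta'=b\theta(1-\theta)$ and $\theta(0)=\theta_0>0$. Then $\theta$ stays between $\theta_0$
and $1$, and $\theta-1=(\theta/\theta_0)(\theta_0-1)e^{-bt}$. The function $w=\theta\hat V$
satisfies
\[
\partial_tw-L_2w-\beta w+\mu w^2=\theta(\theta-1)(\mu\hat V-b)\hat V,
\]
so it is an upper solution of \eqref{v} if $\theta_0\ge1$ and a lower solution if
$\theta_0\le1$. If $V_0\gg0$, then $V$ lies between the two functions $w$ given by
$\theta_0=\min\{1,\min(V_0/\hat V)\}$ and $\theta_0=\max\{1,\max(V_0/\hat V)\}$, and both claims
about $m$ follow. For general $V_0\neq0$, we start from $V(\cdot,1)\gg0$.
\end{proof}

In particular, $0$ and $\hat V$ are the only nonnegative steady states of \eqref{v}. Hence the
equilibria with $H_i=V_i=0$ are $E_0=(0,0,0)$ and $E_1=(0,\hat V,0)$. Any other nonnegative
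equilibrium is called \emph{endemic}. It has $H_i+V_i\ne0$, and also $V_u+V_i\ne0$, because
$V_i=0$ forces $H_i=0$.

The basic reproduction number of \cite{MWW} is the spectral radius $R_0=r(-CB^{-1})$ on
$X\times X$, where
\[
B=\begin{pmatrix}L_1-\lambda&\sigma_1H_u\\0&L_2-\mu\hat V\end{pmatrix},\qquad
C=\begin{pmatrix}0&0\\ \sigma_2\hat V&0\end{pmatrix}.
\]
We use it through the following familiar characterization (cf.\ \cite{MWW2,WangZhao}).

\begin{lemma}\label{lemma_R}
We have $R_0>0$, and there are $\varphi_0,\psi_0\gg0$ such that
\[
(\lambda-L_1)\varphi_0=\sigma_1H_u\psi_0,\qquad
(\mu\hat V-L_2)\psi_0=R_0^{-1}\sigma_2\hat V\varphi_0 .
\]
\end{lemma}

\begin{proof}
Let $G_1=(\lambda-L_1)^{-1}$ and $G_2=(\mu\hat V-L_2)^{-1}$. Then
\[
-CB^{-1}=\begin{pmatrix}0&0\\ \sigma_2\hat VG_1&T\end{pmatrix},\qquad
Tf=\sigma_2\hat V\,G_1(\sigma_1H_u\,G_2f),
\]
so $R_0=r(T)$. By (F1), $T$ is compact and strongly positive. By (F3), $R_0>0$ and $Tf=R_0f$ for
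some $f\gg0$. Take $\psi_0=G_2f$ and $\varphi_0=G_1(\sigma_1H_u\psi_0)$.
\end{proof}

\begin{lemma}\label{lemma_EE}
If $R_0>1$, there is an equilibrium $E_2=(\hat H_i,\hat V_u,\hat V_i)$ with
$\hat H_i,\hat V_u,\hat V_i\gg0$ and $\hat V_u+\hat V_i=\hat V$.
\end{lemma}

\begin{proof}
The system
\begin{equation}\label{ell}
-L_1H_i=-\lambda H_i+\sigma_1H_uV_i,\qquad
-L_2V_i=\sigma_2(\hat V-V_i)H_i-\mu\hat VV_i
\end{equation}
is cooperative where $V_i\le\hat V$. The pair $(\|\sigma_1H_u\hat V/\lambda\|,\hat V)$ is an
upper solution, since $-L_2\hat V\ge-\mu\hat V^2$. For small $\epsilon>0$, the pair
$\epsilon(\varphi_0,\psi_0)$ lies below it and is a lower solution, since
$R_0^{-1}\hat V\le\hat V-\epsilon\psi_0$. So (F4) gives a solution with
$\hat H_i,\hat V_i\gg0$. The function $\hat V_u=\hat V-\hat V_i$ satisfies
$(\mu\hat V+\sigma_2\hat H_i-L_2)\hat V_u=\beta\hat V$. This is the remaining equilibrium
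equation, and $\hat V_u\gg0$ by (F1).
\end{proof}

\section{Global dynamics}

In this section, we prove the threshold theorem for all values of $R_0$ at once. Set
\[
(s,\varphi,\psi)=
\begin{cases}
(0,\varphi_0,\psi_0)&\text{if }R_0\le1,\\
(1,\hat H_i,\hat V_i)&\text{if }R_0>1.
\end{cases}
\]
Then $E:=(s\varphi,\hat V-s\psi,s\psi)$ is $E_1$ in the first case and $E_2$ in the second. By
Lemma \ref{lemma_R} and \eqref{ell}, the functions $\varphi,\psi\gg0$ satisfy
\begin{equation}\label{profile}
(\lambda-L_1)\varphi=\sigma_1H_u\psi,\qquad
(\mu\hat V-L_2)\psi=\sigma_2(\hat V-s\psi)\varphi+\rho,
\end{equation}
where $\rho=(R_0^{-1}-1)\sigma_2\hat V\varphi\ge0$ if $R_0<1$, and $\rho=0$ if $R_0\ge1$.

\subsection{Explicit upper and lower solutions}

Consider a solution of \eqref{main}--\eqref{data} with $V_0\ne0$. We regard $V=V_u+V_i$ as a
known coefficient and define
\begin{align*}
N_1(p,q)&=\partial_tp-L_1p+\lambda p-\sigma_1H_uq,\\
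N_2(p,q)&=\partial_tq-L_2q+\mu Vq-\sigma_2(V-q)p.
\end{align*}
Both expressions vanish at $(H_i,V_i)$.

\begin{lemma}\label{lemma_comp}
Let $N_1(p,q)$ and $N_2(p,q)$ be continuous and nonnegative for $t\ge t_0$. If
$(p,q)\ge(H_i,V_i)$ at $t=t_0$, then $(p,q)\ge(H_i,V_i)$ for all $t\ge t_0$. The same holds with
``nonpositive'' and $(p,q)\le(H_i,V_i)$.
\end{lemma}

\begin{proof}
The differences $y=p-H_i$ and $z=q-V_i$ satisfy
\begin{align*}
\partial_ty-L_1y&=-\lambda y+\sigma_1H_uz+N_1(p,q),\\
\partial_tz-L_2z&=\sigma_2V_uy-(\mu V+\sigma_2p)z+N_2(p,q).
\end{align*}
Since $\sigma_1H_u\ge0$ and $\sigma_2V_u\ge0$, (F2) applies to $(y,z)$ in the first case and to
$(-y,-z)$ in the second.
\end{proof}

Note that the lemma does not require $q\le V$. For any $C^1$ function $\gamma(t)$,
\eqref{profile} gives
\begin{equation}\label{ray}
\begin{aligned}
N_1(\gamma\varphi,\gamma\psi)&=\gamma'\varphi,\\
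N_2(\gamma\varphi,\gamma\psi)&=\gamma'\psi+\gamma(\gamma-s)\sigma_2\varphi\psi
+\gamma(V-\hat V)(\mu\psi-\sigma_2\varphi)+\gamma\rho.
\end{aligned}
\end{equation}

\begin{lemma}\label{lemma_key}
For each $K\ge2$ there is $\eta\in(0,1]$, independent of the solution, with the following
property. Let $t_0\ge0$ and $c\in(0,K]$, $c\ne s$, satisfy
\begin{equation}\label{small}
m(V_0)e^{-bt_0}\le\eta|c-s|.
\end{equation}
Let $\gamma'=-\eta^2\gamma(\gamma-s)$ with $\gamma(t_0)=c$, and put
\[
g=\gamma(\gamma-s),\qquad (p,q)=(\gamma\varphi+\eta g,\ \gamma\psi).
\]
\begin{enumerate}
\item[(a)] If $c>s$ and $(H_i,V_i)\le c(\varphi,\psi)$ at $t=t_0$, then $(H_i,V_i)\le(p,q)$ for
$t\ge t_0$.
\item[(b)] If $c<s$ and $(H_i,V_i)\ge c(\varphi,\psi)$ at $t=t_0$, then $(H_i,V_i)\ge(p,q)$ for
$t\ge t_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta\le1$ and $\eta^2K\le b$. The function $\gamma$ tends monotonically from $c$ to $s$
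without reaching it. So $0<\gamma\le K$, and $g$ has the sign of $c-s$. From
$(\gamma-s)'=-\eta^2\gamma(\gamma-s)$ we get $|\gamma-s|\ge|c-s|e^{-b(t-t_0)}$. Hence by
\eqref{small},
\begin{equation}\label{absorb}
|V-\hat V|\le m(V_0)e^{-bt}\le\eta|\gamma-s|,\qquad t\ge t_0 .
\end{equation}
In particular, $0\le V\le\|\hat V\|+K$ for $t\ge t_0$.

Adding $\eta g(t)$ to the first argument in \eqref{ray} adds $\eta g'+\eta\lambda g$ to $N_1$ and
$-\eta g\sigma_2(V-\gamma\psi)$ to $N_2$. Since $\gamma'=-\eta^2g$ and
$g'=-\eta^2(2\gamma-s)g$, we obtain
\begin{align*}
N_1(p,q)&=\eta g\,\bigl[\lambda-\eta\varphi-\eta^2(2\gamma-s)\bigr],\\
N_2(p,q)&=g\,\Bigl[\sigma_2\varphi\psi-\eta^2\psi-\eta\sigma_2(V-\gamma\psi)
+\frac{V-\hat V}{\gamma-s}(\mu\psi-\sigma_2\varphi)\Bigr]+\gamma\rho .
\end{align*}
By \eqref{absorb}, the brackets are $\lambda+O(\eta)$ and $\sigma_2\varphi\psi+O(\eta)$, with
constants depending only on $K$ and the norms of $\varphi,\psi,\hat V,\mu,\sigma_2$. As
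$\lambda\gg0$ and $\sigma_2\varphi\psi\gg0$, we can fix $\eta$ so that both brackets are positive.

In case (a), $g>0$ and $\rho\ge0$. So $N_1,N_2\ge0$, and $(p,q)\ge c(\varphi,\psi)$ at $t_0$. In
case (b), $g<0$, and $\rho=0$ because $s=1$. So $N_1,N_2\le0$, and $(p,q)\le c(\varphi,\psi)$ at
$t_0$. Both assertions now follow from Lemma \ref{lemma_comp}.
\end{proof}

\subsection{Global stability of $E_1$ and $E_2$}

We can now prove the main result. Stability means Lyapunov stability in
$C(\bar\Omega;\mathbb R^3_+)$.

\begin{theorem}[Magal, Webb and Wu \cite{MWW}]\label{theorem_main}
For problem \eqref{main}--\eqref{data}:
\begin{enumerate}
\item If $R_0\le1$, there is no endemic equilibrium, $E_1$ is stable, and every solution with
$V_{u0}+V_{i0}\ne0$ converges to $E_1$ uniformly on $\bar\Omega$ as $t\to\infty$.
\item If $R_0>1$, then $E_2$ is the unique endemic equilibrium, it is stable, and every solution
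with $V_{u0}+V_{i0}\ne0$ and $H_{i0}+V_{i0}\ne0$ converges to $E_2$ uniformly on $\bar\Omega$ as
$t\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1. Convergence.} The solution is bounded, so there is $K\ge2$ with
$(H_i,V_i)\le K(\varphi,\psi)$ for all $t\ge0$. Take $\eta$ from Lemma \ref{lemma_key}, and then
$t_0>0$ with $m(V_0)e^{-bt_0}\le\eta/2$. Thus \eqref{small} holds whenever $|c-s|\ge1/2$.

Part (a) with $c=K$ bounds $(H_i,V_i)$ from above by a pair which tends uniformly to
$s(\varphi,\psi)$. If $s=0$, then $(0,0)$ is a lower bound with the same limit. If $s=1$,
Lemma \ref{lemma_pos} gives $c\in(0,1/2]$ with $(H_i,V_i)\ge c(\varphi,\psi)$ at $t_0$, and part
(b) gives such a lower bound. Hence $(H_i,V_i)\to s(\varphi,\psi)$. By Lemma \ref{lemma_V},
$V_u=V-V_i\to\hat V-s\psi$, so the solution tends to $E$.

\emph{Step 2. Stability.} Take $\eta$ from Lemma \ref{lemma_key} with $K=2$, and let
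$\epsilon\in(0,1)$. By Lemma \ref{lemma_V} and $\varphi,\psi\gg0$, all initial data close enough
to $E$ satisfy
\[
|H_{i0}-s\varphi|\le\epsilon\varphi,\qquad|V_{i0}-s\psi|\le\epsilon\psi,\qquad
m(V_0)\le\eta\epsilon .
\]
With $t_0=0$, we apply part (a) with $c=s+\epsilon$ and, if $s=1$, part (b) with $c=1-\epsilon$.
If $s=0$, we use $H_i,V_i\ge0$ instead of (b). Since $|\gamma-s|\le\epsilon$ and
$|\eta g|\le2\epsilon$, we find for all $t\ge0$ that
\[
|H_i-s\varphi|\le\epsilon(\varphi+2),\qquad|V_i-s\psi|\le\epsilon\psi,\qquad
|V-\hat V|\le\epsilon .
\]
As $V_u=V-V_i$, this shows that $E$ is stable.

\emph{Step 3. Uniqueness.} An endemic equilibrium is a time-independent solution to which Step 1
applies, so it equals $E$. Hence there is none if $R_0\le1$, and only $E_2$ if $R_0>1$.
\end{proof}

\section{Rates of convergence when $R_0\ge1$}

This section is not needed for Theorem \ref{theorem_main}. It records the additional information
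carried by the explicit bounds.

\begin{theorem}
Let $V_{u0}+V_{i0}\ne0$ and $H_{i0}+V_{i0}\ne0$.
\begin{enumerate}
\item If $R_0>1$, then $\|(H_i,V_u,V_i)(\cdot,t)-E_2\|=O(e^{-\omega t})$ as $t\to\infty$, where
$\omega>0$ does not depend on the initial data.
\item If $R_0=1$, there are $c_1,c_2>0$ such that $c_1/t\le H_i(x,t),V_i(x,t)\le c_2/t$ for all
$x\in\bar\Omega$ and all large $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{theorem_main}, $(H_i,V_i)\le2(\varphi,\psi)$ for large $t$. So we may repeat
Step 1 with $K=2$ and a large $t_0$, and then $\eta$ is independent of the initial data. If
$s=1$, then $\gamma-1$ and $g$ are $O(e^{-\eta^2t})$. Since $\eta^2\le b$, part 1 holds with
$\omega=\eta^2$.

Let $R_0=1$, so that $s=0$ and $\rho=0$. Then $\gamma=(1/2+\eta^2(t-t_0))^{-1}$ and
$g=\gamma^2$, which gives the upper bound. For the lower bound, we take $\gamma=a/t$ with $a>0$
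in \eqref{ray}. Then $N_1\le0$ and
\[
N_2=\frac a{t^2}\Bigl[-\psi+a\sigma_2\varphi\psi+t(V-\hat V)(\mu\psi-\sigma_2\varphi)\Bigr].
\]
By Lemma \ref{lemma_V}, there is $t_1>0$ such that the last term in the bracket is at most
$\psi/2$ for $t\ge t_1$. By Lemma \ref{lemma_pos}, we can choose $a$ so small that
$a\sigma_2\varphi\le1/2$ and $(a/t_1)(\varphi,\psi)\le(H_i,V_i)$ at $t_1$. Then $N_2\le0$, and
Lemma \ref{lemma_comp} gives $(H_i,V_i)\ge(a/t)(\varphi,\psi)$ for $t\ge t_1$.
\end{proof}

\section{Concluding remarks}

We have derived the threshold theorem from a single comparison lemma. The initial data left out
of Theorem \ref{theorem_main} are elementary. If $V_0=0$, then $V_u=V_i=0$ and $H_i$ decays
exponentially, so the solution tends to $E_0$. If $H_{i0}=V_{i0}=0$ and $V_{u0}\ne0$, the
solution is $(0,V,0)$ and tends to $E_1$. The instability statements of \cite{MWW} also follow.
Every neighborhood of $E_0$ contains initial data attracted to $E\ne E_0$, so $E_0$ is unstable.
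For the same reason, $E_1$ is unstable when $R_0>1$.

Lemma \ref{lemma_key} uses the Neumann condition in two ways: $\varphi$ and $\psi$ are bounded
away from zero, and the spatially constant term $\eta g$ satisfies the boundary condition. The
argument as written therefore does not cover the Dirichlet variant of the model, for which we
refer to \cite{Wang,WangZhang}.

\end{document}
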